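\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\jj}{\mathbf{j}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Courant-sharp Robin eigenvalues for the square:\\ the complete list for every positive parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Courant-sharp eigenvalues of the Robin Laplacian on the square for every value $h>0$ of the Robin parameter. They are the first, the second and the fourth, together with the ninth when $h\le h_9^*\approx1.697$. This answers a question of Gittins and Helffer, who obtained the list for $h$ sufficiently small and for $h$ sufficiently large.

The proof rests on a Faber-Krahn inequality for nodal domains which touch the boundary, with an explicit dependence on $h$, and on a bound for the number of nodal domains of a sum of two product eigenfunctions.
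\end{abstract}

\paragraph{MSC classification (2010):} 35P99, 58J50.

\tableofcontents

\section{Introduction.}

Let $S=(-\frac\pi2,\frac\pi2)^2$ and $h\ge0$. We write $\lambda_{1,h}<\lambda_{2,h}\le\dots$ for the eigenvalues of the Robin problem
\[
-\Delta u=\lambda u\ \text{ in } S,\qquad \partial_\nu u+hu=0\ \text{ on }\partial S,
\]
where $\nu$ is the exterior unit normal. They increase with $h$, from the Neumann eigenvalues at $h=0$ to the Dirichlet eigenvalues $\lambda_k^D$ at $h=+\infty$.

The nodal domains of an eigenfunction $u$ are the components of $\{u\neq0\}\cap S$, and $\mu(u)$ denotes their number. By Courant's theorem, $\mu(u)\le k$ if $u$ is associated with $\lambda_{k,h}$. When equality holds for some $u$, the eigenvalue $\lambda_{k,h}$ is called Courant-sharp. We are concerned with the main question of Gittins and Helffer \cite{GH1}:

\smallskip
\noindent{\it For a given $h$, which Robin eigenvalues of the square are Courant-sharp?}
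\smallskip

For $h=+\infty$ the answer is $k=1,2,4$, by Pleijel \cite{Pl} and B\'erard--Helffer \cite{BH1}. For $h=0$ it is $k=1,2,4,5,9$, by Helffer--Persson Sundqvist \cite{HPS}. In between, the following is known.
\begin{itemize}
\item In \cite{GH1}, it is proved that a Courant-sharp eigenvalue has $k\le519$ for any $h$, and that the list is $1,2,4$ for $h\ge h_1$. It is also shown there that $\lambda_{9,h}$ is Courant-sharp exactly up to a value $h_9^*$.
\item In \cite{GH2}, it is proved that the list is $1,2,4,9$ for $0<h\le h_0$, and that $\lambda_{5,h}$ is not Courant-sharp for any $h>0$.
\end{itemize}
The constants $h_0$ and $h_1$ come from perturbation arguments and are not explicit, and the range $h_0<h<h_1$ was left open. For more general domains, finiteness results and upper bounds can be found in \cite{Le,GL,HS,GHLS}; these do not identify the Courant-sharp eigenvalues.

We give the answer for all $h>0$. Let $\lambda_{p,q,h}$ be the eigenvalue of the product eigenfunction with $p$ vertical and $q$ horizontal nodal lines. Let $h_9^*\approx1.697$ be the unique $h>0$ for which $\lambda_{2,2,h}=\lambda_{0,3,h}$.

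\begin{thm}\label{main}
Let $0<h<+\infty$. The eigenvalue $\lambda_{k,h}$ is Courant-sharp if and only if either $k\in\{1,2,4\}$, or $k=9$ and $h\le h_9^*$.
\end{thm}

Together with the two limiting cases, this replaces the bound $k\le519$ by the optimal bound $k\le9$. It also shows that one can take $h_0=h_9^*$ and any $h_1>h_9^*$. We do not treat $h<0$, for which there are partial results in \cite{GH3}.

There are two difficulties. First, the Faber-Krahn inequality used by Pleijel does not apply to the nodal domains which touch the boundary. Second, the curves $h\mapsto\lambda_{p,q,h}$ cross, and at a crossing an eigenfunction need not have any symmetry.

In Section \ref{sFK}, we prove a Faber-Krahn inequality with an explicit loss for each side that the nodal domain touches. The loss is one half in the Neumann limit and vanishes in the Dirichlet limit. We use the level set method of Bossel \cite{Bo} and Daners \cite{Da}, with the Wulff inequality for a truncated disc in place of the isoperimetric inequality. Truncated discs are the classical Wulff shapes of capillarity. The Wulff inequality was combined with Bossel's method, for anisotropic operators, in \cite{DG}, and the idea of measuring a domain through the range of a gradient is familiar from Cabr\'e's work \cite{Ca}. In Section \ref{sBound}, we insert our inequality into Pleijel's argument and obtain $k\le45$ for all $h$.

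In Section \ref{sPair}, we treat all the eigenvalues at which no crossing occurs, without restriction on $k$. We show that a combination $u$ of the product eigenfunctions with indices $(p,q)$ and $(q,p)$ satisfies
\[
\mu(u)\le\tfrac12\big((p+1)^2+(q+1)^2\big).
\]
The starting point is the checkerboard argument of Stern, as presented in \cite{BH1}. Only three crossings have $k\le45$. One of them defines $h_9^*$, and the other two are eliminated in Section \ref{sCross}.

\section{Formulas and ordering for the Robin eigenvalues.}\label{sForm}

From now on $0<h<+\infty$, and $\N$ is the set of non-negative integers.

\subsection{Main formulas.}

Let $I=(-\frac\pi2,\frac\pi2)$ and
\[
F(\kappa)=\kappa+\frac2\pi\arctan\frac\kappa h,\qquad\kappa\ge0 .
\]
This function is increasing and strictly concave, and $F(0)=0$. The Robin eigenfunctions of $I$ are $u_p(x)=\cos\kappa_px$ for $p$ even and $u_p(x)=\sin\kappa_px$ for $p$ odd, with eigenvalues $\kappa_p^2$. The boundary condition reads
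\begin{equation}\label{sec}
F(\kappa_p)=p+1,\qquad p\in\N
\end{equation}
(see \cite[Section 2]{GH1}, where $\alpha_p=\pi\kappa_p$). The number $\kappa_p$ increases from $p$ to $p+1$ as $h$ goes from $0$ to $+\infty$. The function $u_p$ has $p$ zeros in $I$, all simple, and $u_p(\pm\frac\pi2)\neq0$.

The products $u_p(x)u_q(y)$ form an orthogonal basis of eigenfunctions on $S$. In particular, every eigenfunction is analytic on $\R^2$. The eigenvalue $\lambda_{p,q,h}=\kappa_p^2+\kappa_q^2$ increases from $N_{p,q}$ to $D_{p,q}$, where
\[
N_{p,q}=p^2+q^2,\qquad D_{p,q}=(p+1)^2+(q+1)^2 .
\]

By a \emph{pair} we mean $(p,q)\in\N^2$ with $p\le q$. An eigenvalue is a \emph{crossing value} if it is given by at least two pairs. The \emph{minimal labelling} of an eigenvalue $\lambda$ is
\[
n(\lambda)=1+\#\{(i,l)\in\N^2:\lambda_{i,l,h}<\lambda\}.
\]
Courant's theorem gives $\mu(u)\le n(\lambda)$. Hence $\lambda=\lambda_{k,h}$ is Courant-sharp if and only if $k=n(\lambda)$ and some associated eigenfunction has $n(\lambda)$ nodal domains.

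\subsection{Comparison of two pairs.}

Part (ii) of the next lemma is \cite[Proposition 7.1]{GH1}. We include its proof, which is short.

\begin{lem}\label{order}
Let $(p,q)$ and $(p',q')$ be distinct pairs.
\begin{itemize}
\item[(i)] If $\lambda_{p,q,h}=\lambda_{p',q',h}$ for some $h\in(0,+\infty)$, then $N_{p,q}-N_{p',q'}$ and $D_{p,q}-D_{p',q'}$ are non-zero and have opposite signs.
\item[(ii)] There is at most one such $h$.
\item[(iii)] If $N_{p',q'}\le N_{p,q}$ and $D_{p',q'}\le D_{p,q}$, then $\lambda_{p',q',h}<\lambda_{p,q,h}$ for all $h\in(0,+\infty)$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $\kappa_p^2+\kappa_q^2=\kappa_{p'}^2+\kappa_{q'}^2$. After exchanging the two pairs if necessary, we have $p<p'\le q'<q$. Hence
\begin{equation}\label{kar}
f(\kappa_p^2)+f(\kappa_q^2)>f(\kappa_{p'}^2)+f(\kappa_{q'}^2)
\end{equation}
for every strictly convex function $f$ on $(0,+\infty)$.

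The function $e\mapsto F(\sqrt e)^2$ is strictly concave. Indeed, its derivative at $e=\kappa^2$ is the product of the positive decreasing functions $F(\kappa)/\kappa$ and $F'(\kappa)$. By \eqref{sec} and \eqref{kar}, we get $D_{p,q}<D_{p',q'}$.

Next, write $F(\kappa)-1=\kappa-a(\kappa)$ with $a=\frac2\pi\arctan\frac h\kappa$, and set $b=-a'=\frac2\pi\frac h{h^2+\kappa^2}$. The derivative of $e\mapsto(F(\sqrt e)-1)^2$ at $e=\kappa^2$ is $(1-\frac a\kappa)(1+b)$. We have $a\ge\kappa b$, since $\arctan z\ge z/(1+z^2)$ for $z\ge0$, and we have $-2b/\kappa<b'<0$. Therefore
\[
\frac d{d\kappa}\Big[\Big(1-\frac a\kappa\Big)(1+b)\Big]
=\Big(\frac a{\kappa^2}+\frac b\kappa\Big)(1+b)+\Big(1-\frac a\kappa\Big)b'
\ge\frac{2b}\kappa+b'>0 .
\]
So $(F(\sqrt e)-1)^2$ is strictly convex, and \eqref{kar} gives $N_{p,q}>N_{p',q'}$. This proves (i).

Differentiating \eqref{sec} gives $\frac d{dh}\kappa_p^2=\frac4\pi\,\kappa_p^2/(\kappa_p^2+h^2+\frac{2h}\pi)$, which is a strictly concave function of $\kappa_p^2$. By \eqref{kar}, the function $h\mapsto\lambda_{p,q,h}-\lambda_{p',q',h}$ has a negative derivative at each of its zeros. This proves (ii).

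In (iii), the two curves do not meet, by (i). One of the two assumed inequalities is strict, because $N_{p,q}$ and $D_{p,q}$ together determine the pair. The conclusion follows by continuity in $h$.
\end{proof}

\begin{cor}\label{list}
A crossing value $\lambda$ with $n(\lambda)\le45$ is given by exactly two pairs, and is one of the following:
\[
\lambda_{2,2,h}=\lambda_{0,3,h},\qquad
\lambda_{3,4,h}=\lambda_{1,5,h},\qquad
\lambda_{3,5,h}=\lambda_{0,6,h}.
\]
The corresponding values of $n(\lambda)$ are $9$, $25$ and $32$.
\end{cor}

\begin{proof}
Appendix \ref{app} lists the pairs with $N_{p,q}\le49$. They account for $45$ eigenvalues, and they all satisfy $D_{p,q}\le65$. Any other pair has $N_{p,q}\ge50$, hence $p+q\ge8$ and $D_{p,q}\ge68$. By Lemma \ref{order}(iii), it lies strictly above all the listed pairs, so its minimal labelling is at least $46$.

Along the list, $N_{p,q}$ is non-decreasing. So is $D_{p,q}$, apart from three transpositions of neighbours, which are those in the statement. Lemma \ref{order}(iii) shows that any other two pairs of the list keep their order for all $h$.
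\end{proof}

\subsection{Particular cases $k=1,2,4,9$.}\label{ssLow}

The pairs $(0,0)$, $(0,1)$, $(1,1)$ have minimal labellings $1,2,4$ for every $h$, and the corresponding products have $1,2,4$ nodal domains. These eigenvalues are thus Courant-sharp.

The difference $\lambda_{0,3,h}-\lambda_{2,2,h}$ tends to $1$ as $h\to0$ and to $-1$ as $h\to+\infty$. By Lemma \ref{order}(ii), it has exactly one zero $h_9^*$. The minimal labelling of $\lambda_{2,2,h}$ is $9$ for $h\le h_9^*$ and $11$ for $h>h_9^*$. Since $u_2(x)u_2(y)$ has nine nodal domains, $\lambda_{9,h}$ is Courant-sharp for $h\le h_9^*$, as was observed in \cite{GH1}.

\section{A Faber-Krahn inequality for the boundary nodal domains.}\label{sFK}

\subsection{Main statement.}

Let $\jj=2.4048\ldots$ be the first positive zero of the Bessel function $J_0$. For $\tau>0$, we set
\begin{equation}\label{eps}
\varepsilon(\tau)=\frac12-\frac1\pi\Big(\big(1+\tau^{-2}\big)\arctan\tau-\tau^{-1}\Big).
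\end{equation}
This quantity has a geometric meaning. For a unit vector $\nu$, the area of the lune
\begin{equation}\label{lune}
\big\{Z\in\R^2:\ |Z|<1,\ \ 2Z\cdot\nu>\tau(1-|Z|^2)\big\}
\end{equation}
is $\pi\varepsilon(\tau)$. Indeed, the lune is a half-disc from which one removes a circular segment of radius $(1+\tau^{-2})^{1/2}$ and half-angle $\arctan\tau$. In particular, $\varepsilon$ decreases from $\frac12$ to $0$.

We say that a nodal domain $\omega$ of $u$ \emph{touches} a side of $S$ if $\overline\omega$ contains a point of this side, other than a corner, at which $u\neq0$. We write $s(\omega)$ for the number of sides that $\omega$ touches, and $|\cdot|$ for area or length.

\begin{thm}\label{FK}
Let $u$ be a Robin eigenfunction on $S$ which changes sign, with eigenvalue $\lambda$. Then every nodal domain $\omega$ of $u$ satisfies
\[
\lambda|\omega|\ge\pi\jj^2\big(1-s(\omega)\,\varepsilon(\tau)\big),\qquad\text{where }\ \tau=\frac{4h}{\jj\sqrt\lambda}.
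\]
\end{thm}

We shall use the Wulff inequality in the following form (see \cite[Chapter 20]{Ma}). Let $C\subset\R^2$ be a bounded convex set containing a neighbourhood of $0$, and let $U$ be a bounded open set with piecewise smooth boundary and exterior normal $\nu_U$. Then
\begin{equation}\label{wulff}
\int_{\partial U}\ \sup_{\xi\in C}\,\xi\cdot\nu_U\ d\sigma\ \ge\ 2\sqrt{|U|\,|C|}.
\end{equation}

\subsection{A radial comparison.}

For $0\le r<\jj$, let $\Phi(r)=J_1(r)/J_0(r)=-J_0'(r)/J_0(r)$. Bessel's equation and the product formula for $J_0$ give
\begin{equation}\label{ric}
\Phi'+\frac\Phi r=1+\Phi^2,\qquad\frac{\Phi(r)}r=\sum_{m\ge1}\frac2{j_m^2-r^2},
\end{equation}
where $\jj=j_1<j_2<\dots$ are the positive zeros of $J_0$. Thus $\Phi(r)/r$ is increasing, and it tends to $\frac12$ as $r\to0$. Since $1-r^2/j_m^2\ge1-r^2/\jj^2$, we also have
\begin{equation}\label{maj}
\frac{\Phi(r)}r\le\frac1{2(1-r^2/\jj^2)} .
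\end{equation}

Let $K\subset\R^2$ be an intersection of finitely many closed half-planes, each containing $0$ in its interior; the case $K=\R^2$ is allowed. Let $B_r$ be the disc with centre $0$ and radius $r$, and let $T(z)=\Phi(|z|)z/|z|$. We define
\[
A(r)=|\{z\in B_r:T(z)\in K\}|,\qquad W(r)=|K\cap B_{\Phi(r)}| .
\]
Let $\theta(r)$ be the proportion of the circle $\partial B_{\Phi(r)}$ that lies in $K$. The function $\theta$ is continuous and non-increasing, and equals $1$ near $0$. We have
\begin{equation}\label{der}
A'=2\pi r\,\theta,\qquad W'=2\pi\Phi\Phi'\theta=\frac\Phi r\,\Phi'A' .
\end{equation}

\begin{lem}\label{radial}
For $0<r<\jj$, we have
\[
2\sqrt{A(r)W(r)}\ge\int_0^r\big(1+\Phi(\rho)^2\big)A'(\rho)\,d\rho .
\]
\end{lem}

\begin{proof}
Set $X=\sqrt{W/A}$ and $X_0=\Phi(r)/r$. If $\xi\in K\cap B_{\Phi(r)}$, then $z=\xi/X_0$ belongs to $B_r$. As $\Phi(|z|)/|z|\le X_0$, the point $T(z)$ lies on the segment $[0,\xi]$, hence in $K$. It follows that $W\le X_0^2A$, that is $X\le X_0$. Moreover $X_0\le\Phi'$, because $\Phi/r$ is increasing.

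By \eqref{der} and \eqref{ric},
\[
\big(2\sqrt{AW}\big)'-(1+\Phi^2)A'
=\Big(X+\frac{X_0\Phi'}X-X_0-\Phi'\Big)A'
=\frac{(X_0-X)(\Phi'-X)}X\,A'\ge0 .
\]
We conclude by integrating from $0$.
\end{proof}

\subsection{Proof of Theorem \ref{FK}.}

We dilate $S$ by the factor $\sqrt\lambda$ and keep the same notation. The eigenvalue becomes $1$, and the Robin parameter becomes $\beta=h/\sqrt\lambda$. We may assume that $u>0$ in $\omega$. Let $\mathcal V$ be the set of exterior normals of the sides that $\omega$ touches, and take
\[
K=\{\xi\in\R^2:\ \xi\cdot\nu\le\beta\ \text{ for all }\nu\in\mathcal V\}.
\]
If $z\in B_{\jj}$ and $T(z)\cdot\nu>\beta$, then \eqref{maj} shows that $z/\jj$ belongs to the lune \eqref{lune} with $\tau=4\beta/\jj$. Hence
\[
A(\jj)\ge\pi\jj^2\big(1-s(\omega)\varepsilon(\tau)\big),
\]
and it suffices to prove that $|\omega|\ge A(\jj)$.

Suppose that $|\omega|<A(\jj)$. Then $|\omega|=A(R)$ for some $R<\jj$, and $\theta>0$ on $[0,R]$ because $\theta$ is non-increasing. We can therefore define a continuous function $\psi$ on $[0,|\omega|]$ by $\psi(A(r))=\Phi(r)$.

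Let $M=\sup_\omega u$. For $0<t<M$, set
\[
U_t=\{z\in\omega:u(z)>t\},\qquad m(t)=|U_t|,
\]
and
\[
\Sigma_t=\{z\in\omega:u(z)=t\},\qquad\Gamma_t=\{z\in\partial\omega\cap\partial S:u(z)>t\}.
\]
As $u$ is analytic and non-constant, $m$ is continuous and strictly decreasing. The function $\varphi=\psi\circ m\circ u$ is bounded by $\Phi(R)$ on $\omega$. Since $m\circ u$ is uniformly distributed on $[0,|\omega|]$, we have
\begin{equation}\label{equi}
\int_{U_t}(1+\varphi^2)=\int_0^{m(t)}\big(1+\psi(a)^2\big)\,da .
\end{equation}

By Sard's theorem, for almost every $t$ the boundary of $U_t$ is piecewise smooth and equals $\Sigma_t\cup\Gamma_t$ up to finitely many points. For such a $t$, let $r\le R$ satisfy $A(r)=m(t)$. We apply \eqref{wulff} to $U_t$ with $C=K\cap B_{\Phi(r)}$. The integrand is at most $\Phi(r)=\psi(m(t))$ on $\Sigma_t$. It is at most $\beta$ on $\Gamma_t$, where the normal belongs to $\mathcal V$. Using Lemma \ref{radial} and \eqref{equi}, we obtain
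\[
\psi(m(t))\,|\Sigma_t|+\beta\,|\Gamma_t|\ \ge\ 2\sqrt{A(r)W(r)}\ \ge\ \int_{U_t}(1+\varphi^2).
\]
We multiply by $2t$ and integrate over $(0,M)$. The co-area formula gives
\begin{equation}\label{co}
\int_\omega2\varphi\,u\,|\nabla u|+\beta\int_{\partial\omega\cap\partial S}u^2\ \ge\ \int_\omega(1+\varphi^2)u^2 .
\end{equation}
On the other hand, testing the equation against the Lipschitz function $u\mathbf 1_\omega$ gives
\[
\int_\omega|\nabla u|^2+\beta\int_{\partial\omega\cap\partial S}u^2=\int_\omega u^2 .
\]
Subtracting this from \eqref{co}, we find that $\int_\omega(|\nabla u|-\varphi u)^2\le0$.

Thus $|\nabla\log u|\le\Phi(R)$ in $\omega$. Now take $z\in\omega$, and let $z_0$ be a zero of $u$ in $\overline S$ closest to $z$. The segment $[z,z_0)$ lies in $\omega$, and $\log u$ is unbounded on it. This is a contradiction. \qed

\section{Upper bound for the labelling of a Courant-sharp eigenvalue.}\label{sBound}

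Throughout the rest of the paper, $c=\pi/\jj^2<0.5433$.

\subsection{Counting the nodal domains.}

We recall Sturm's theorem (see \cite{BH2} or \cite[Theorem 3.1]{GH1}): a non-trivial linear combination of $u_0,\dots,u_q$ has at most $q$ zeros in $I$. As in \cite{GH1}, we apply it on the sides of the square.

\begin{prop}\label{count}
Let $\lambda>\lambda_{1,h}$ be an eigenvalue, and let $q$ be the largest index occurring in the pairs which give $\lambda$. Then every associated eigenfunction $u$ satisfies
\begin{equation}\label{Pl}
\mu(u)\le c\lambda+4(q+1)\,\varepsilon\Big(\frac{4h}{\jj\sqrt\lambda}\Big).
\end{equation}
\end{prop}

\begin{proof}
Write $u=\sum a_{il}u_i(x)u_l(y)$, where the sum is over $\lambda_{i,l,h}=\lambda$. Each of the indices $i,l$ determines the other, and $u_i(\pm\frac\pi2)\ne0$. So the restriction of $u$ to a side is a non-trivial combination of $u_0,\dots,u_q$. Its zeros cut the side into at most $q+1$ intervals, and each of these borders a single nodal domain. Hence $\sum_\omega s(\omega)\le4(q+1)$. We now sum the inequality of Theorem \ref{FK} over the nodal domains, whose total area is $\pi^2$.
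\end{proof}

\subsection{Comparison with the Dirichlet eigenvalues.}

For small $h$, the second term in \eqref{Pl} is large, but $\lambda$ is then well below the Dirichlet eigenvalue with the same labelling. The next statement balances these two effects.

\begin{prop}\label{unif}
Let $g(L)=c(L-1)^2+2L$. If $u$ is associated with an eigenvalue $\lambda$ whose minimal labelling is $n\ge2$, then
\[
\mu(u)\le g\Big(\sqrt{\lambda_n^D}\Big).
\]
\end{prop}

\begin{proof}
Set $L=F(\sqrt\lambda)=\sqrt\lambda+t$, so that $0<t<1$ and $1-t=\frac2\pi\arctan(h/\sqrt\lambda)$. With $q$ as in Proposition \ref{count}, we have $\kappa_q\le\sqrt\lambda$. Hence $q+1\le L$ by \eqref{sec}.

We first show that $L^2\le\lambda_n^D$. If $i+1<L$, then $\kappa_i<\sqrt\lambda$, and the concavity of $F$ gives $i+1=F(\kappa_i)\ge\kappa_iL/\sqrt\lambda$. So $D_{i,l}<L^2$ implies
\[
\lambda_{i,l,h}\le\frac\lambda{L^2}\,D_{i,l}<\lambda .
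\]
There are therefore at most $n-1$ Dirichlet eigenvalues smaller than $L^2$, as required.

Next, let $\tau=4h/(\jj\sqrt\lambda)$ and $\vartheta=\arctan\tau$. By the concavity of the sine on $[0,\frac\pi2]$,
\[
(1+\tau^{-2})\arctan\tau-\tau^{-1}=\frac2{\sin^2\vartheta}\int_0^\vartheta\sin^2v\,dv\ge\frac23\,\vartheta .
\]
Since $4/\jj>1$, we have $\vartheta\ge\frac\pi2(1-t)$, and so $\varepsilon(\tau)\le\frac12-\frac13(1-t)$. Then \eqref{Pl} gives
\begin{align*}
\mu(u)&\le c(L-t)^2+2L-\tfrac43(1-t)L\\
&=g(L)+(1-t)\big(c(2L-1-t)-\tfrac43L\big)\le g(L),
\end{align*}
because $2c<\frac43$. Finally, $g$ is increasing on $[0,+\infty)$.
\end{proof}

\subsection{Reduction to $k\le45$.}

\begin{prop}\label{45}
If $\lambda_{n,h}$ is Courant-sharp, then $n\le45$.
\end{prop}

\begin{proof}
Let $n\ge2$ and $L=\sqrt{\lambda_n^D}$. The unit squares $[i,i+1)\times[l,l+1)$, with $i,l\ge1$ and $i^2+l^2<L^2$, cover the set $\{x,y\ge1,\ x^2+y^2<L^2\}$. This set has area at least $\frac\pi4L^2-2L+1$, and there are at most $n-1$ such squares. With Proposition \ref{unif}, we get
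\[
\frac\pi4L^2-2L+2\le n\le g(L).
\]
This forces $L<11.6$. Since $\lambda_{95}^D=136>11.6^2$, we have $n\le94$.

The remaining values of $n$ are covered by the following table. The second column is obtained by ordering the numbers $i^2+l^2$ with $i,l\ge1$ (see also \cite[Appendix A]{GH1}).
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$n$ & upper bound for $\lambda_n^D$ & upper bound for $g\big((\lambda_n^D)^{1/2}\big)$\\
\hline
46--47 & 68 & 45.1\\
48 & 72 & 47.5\\
49--52 & 74 & 48.7\\
53--54 & 80 & 52.2\\
55--56 & 82 & 53.4\\
57--60 & 85 & 55.2\\
61--64 & 90 & 58.2\\
65--71 & 101 & 64.6\\
72--79 & 113 & 71.7\\
80--89 & 125 & 78.7\\
90--94 & 130 & 81.6\\
\hline
\end{tabular}
\end{center}
In each row the last entry is smaller than $n$, so Proposition \ref{unif} excludes these values.
\end{proof}

\section{Eigenvalues given by a single pair.}\label{sPair}

\subsection{A checkerboard bound.}

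For $p<q$ and $(a,b)\neq(0,0)$, we consider
\begin{equation}\label{two}
u(x,y)=a\,u_q(x)u_p(y)+b\,u_p(x)u_q(y).
\end{equation}

\begin{prop}\label{check}
The function \eqref{two} satisfies $\mu(u)\le\frac12\big((p+1)^2+(q+1)^2\big)$.
\end{prop}

\begin{proof}
If $ab=0$, then $\mu(u)=(p+1)(q+1)$ and the bound holds. We assume that $ab\ne0$.

Let $Z_p$ and $Z_q$ be the zero sets of $u_p$ and $u_q$ in $I$, and let $d=\#(Z_p\setminus Z_q)$. The set $Z_p\cup Z_q$ cuts $I$ into $q+1+d$ open intervals. We call an interval positive or negative according to the sign of $u_pu_q$ on it. Let $e$ be the number of positive intervals minus the number of negative ones. The sign changes at every point of $Z_p\cup Z_q$ except the $p-d$ common zeros. So the signs form $p-d+1$ alternating runs, and
\begin{equation}\label{e}
|e|\le p+1-d .
\end{equation}

A \emph{cell} is a product of two of these intervals. We call it \emph{black} if the two terms of \eqref{two} have the same sign on it, that is, if the product of the signs of the two intervals is the sign of $ab$. As $u$ does not vanish on a black cell, each black cell lies in one nodal domain.

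\smallskip\noindent
{\bf Every nodal domain contains a black cell.}
Suppose that a nodal domain $\omega$ meets no black cell. Consider an edge between two cells. Either it lies on a line coming from a common zero, and then $u$ vanishes on it, or one of the two cells is black. In both cases the open set $\omega$ does not meet this edge, and consequently it contains no vertex. So $\omega$ lies in one cell, and hence in a nodal rectangle $Q$ of $v=u_q(x)u_p(y)$.

On $Q$, impose the Robin condition on $\partial Q\cap\partial S$ and the Dirichlet condition on the rest of $\partial Q$. The lowest eigenvalue of this problem is simple. It equals $\lambda_{p,q,h}$, with eigenfunction $v$, because $v$ does not vanish in $Q$. The function $u\mathbf 1_\omega$ is admissible and has Rayleigh quotient $\lambda_{p,q,h}$, so it is a multiple of $v$ on $Q$. By analyticity, $u$ is a multiple of $v$, which contradicts $b\ne0$.

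\smallskip\noindent
{\bf Counting the black cells.}
For $y_0\in Z_p\setminus Z_q$, we have $u(x,y_0)=b\,u_q(y_0)u_p(x)$. So the line $y=y_0$ meets at most $p+1$ nodal domains. If a black cell has an edge on this line, then $u\neq0$ on the open edge, and the cell lies in one of these domains. Thus the black cells bordering these $d$ lines account for at most $d(p+1)$ nodal domains.

Since $\kappa_q>\kappa_p$, there is a zero of $u_q$ strictly between any two zeros of $u_p$. The points of $Z_p\setminus Z_q$ are therefore adjacent to $2d$ distinct intervals, of which $d$ are positive and $d$ are negative. Among the other $q+1-d$ intervals, the excess of positive over negative ones is still $e$. The number of black cells which have one of these as second factor is then
\[
\tfrac12\big((q+1+d)(q+1-d)\pm e^2\big),
\]
where $\pm$ is the sign of $ab$. Using \eqref{e}, we conclude that
\[
\mu(u)\le d(p+1)+\tfrac12\big((q+1)^2-d^2+(p+1-d)^2\big)=\tfrac12\big((p+1)^2+(q+1)^2\big).\qedhere
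\]
\end{proof}

\subsection{Lower bound for the labelling.}

\begin{lem}\label{label}
If $p<q$, then
\[
n(\lambda_{p,q,h})\ge(q+1)^2-\tfrac12(q-p)(q-p+1)-1 .
\]
If $p\ge3$, then $n(\lambda_{p,p,h})>(p+1)^2$.
\end{lem}

\begin{proof}
Let $p<q$. There are $(q+1)^2-\frac12(q-p)(q-p+1)$ points $(i,l)\in\N^2$ with $i,l\le q$ and $i+l\le p+q$. Each of them satisfies $N_{i,l}\le N_{p,q}$. Indeed, this is clear if $i\le p$, and otherwise
\[
i^2-p^2=(i-p)(i+p)\le(q-l)(q+l),
\]
where we have assumed by symmetry that $i\le l$. Since $D_{i,l}=N_{i,l}+2(i+l)+2$, we also have $D_{i,l}\le D_{p,q}$. By Lemma \ref{order}(iii), all these points except $(p,q)$ and $(q,p)$ give eigenvalues smaller than $\lambda_{p,q,h}$.

For the second statement, the $(p+1)^2-1$ points $(i,l)\neq(p,p)$ with $i,l\le p$ give eigenvalues smaller than $\lambda_{p,p,h}$. So does $(0,p+1)$ when $p\ge3$, by Lemma \ref{order}(iii), since $(p+1)^2\le2p^2$ and $1+(p+2)^2\le2(p+1)^2$.
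\end{proof}

\subsection{Particular case $k=5$.}

The following fact is due to Gittins and Helffer \cite{GH2}. The black cells give a short proof.

\begin{lem}\label{five}
For $(p,q)=(0,2)$, the function \eqref{two} has at most four nodal domains.
\end{lem}

\begin{proof}
If $ab=0$, there are three nodal domains. If $ab<0$, there are only four black cells. If $ab>0$, the black cells are the central cell and the four corner cells, and by symmetry we may assume that $a\ge b>0$.

Let $f=u_2/u_0$, which is even. The Wronskian $u_0^2f'$ vanishes at $0$ and at $\frac\pi2$. Its derivative $(\kappa_0^2-\kappa_2^2)u_0u_2$ is first negative and then positive on $(0,\frac\pi2)$. Hence $f$ decreases on $[0,\frac\pi2]$, and $f\le f(0)=1$. The boundary condition gives $u_i(\frac\pi2)^2=\kappa_i^2/(\kappa_i^2+h^2)$, which increases with $i$. As $u_2(\frac\pi2)<0$, we get $f(\frac\pi2)<-1$. Therefore
\[
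u(\tfrac\pi2,y)=u_0(\tfrac\pi2)u_0(y)\big(af(\tfrac\pi2)+bf(y)\big)<0\qquad\text{for }|y|\le\tfrac\pi2 .
\]
The two corner cells along this side thus belong to the same nodal domain.
\end{proof}

\subsection{Consequences.}

\begin{prop}\label{single}
A Courant-sharp eigenvalue which is not a crossing value is given by one of the pairs $(0,0)$, $(0,1)$, $(1,1)$, $(2,2)$. In the last case, $h<h_9^*$.
\end{prop}

\begin{proof}
Let $(p,q)$ be the pair which gives the eigenvalue $\lambda$. If $p=q$, the eigenvalue is simple and its eigenfunction has $(p+1)^2$ nodal domains. Lemma \ref{label} gives $p\le2$, and the case $p=2$ is covered by Subsection \ref{ssLow}.

If $p<q$, every eigenfunction has the form \eqref{two}. Proposition \ref{check} and Lemma \ref{label} give
\[
n(\lambda)-\mu(u)\ge\tfrac12(q-p)(2p+1)-1 .
\]
The right-hand side is positive unless $(p,q)=(0,1)$ or $(0,2)$. The pair $(0,2)$ has minimal labelling $5$, and is excluded by Lemma \ref{five}.
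\end{proof}

Proposition \ref{check} also bears on Polterovich's conjecture \cite{Po} that the optimal constant in Pleijel's theorem is $2/\pi$. For the Dirichlet square, Jung \cite{Ju} proved this bound for eigenfunctions without singular points. The next corollary is not needed for Theorem \ref{main}.

\begin{cor}
Let $\mu_k$ be the largest number of nodal domains of an eigenfunction associated with $\lambda_{k,h}$. For all $h>0$ outside a countable set, and for all sufficiently small $h>0$, we have $\limsup_{k\to\infty}\mu_k/k=2/\pi$.
\end{cor}

\begin{proof}
There is no crossing value when $h$ is outside a countable set, by Lemma \ref{order}(ii). The same is true for all sufficiently small $h>0$, by a theorem of Rudnick and Wigman \cite[Theorem 1.1]{RW}. For these $h$, Proposition \ref{check} gives $\mu_k\le\frac12(\sqrt{\lambda_{k,h}}+\sqrt2)^2$, while $u_p(x)u_p(y)$ has more than $\frac12\lambda_{p,p,h}$ nodal domains. We conclude by Weyl's law, $k\sim\frac\pi4\lambda_{k,h}$.
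\end{proof}

\section{Analysis of the remaining crossings.}\label{sCross}

We apply Proposition \ref{count} to the last two crossings of Corollary \ref{list}. It holds on the whole eigenspace, so no symmetry is required. We only have to locate the crossings.

The entries of the two tables below are correct to within $10^{-3}$. By \eqref{sec}, an entry $e$ can be checked by evaluating the increasing function $F$ at $\sqrt{e\pm10^{-3}}$.

\subsection{The eigenvalue $\lambda_{25,h}$.}

\begin{prop}\label{25}
If $\lambda=\lambda_{3,4,h}=\lambda_{1,5,h}$, then every associated eigenfunction has at most $24$ nodal domains.
\end{prop}

\begin{proof}
We have the following values.
\begin{center}
\begin{tabular}{|c|cccc|}
\hline
$h$ & $\kappa_1^2$ & $\kappa_3^2$ & $\kappa_4^2$ & $\kappa_5^2$\\
\hline
3.10 & 2.834 & 12.004 & 19.284 & 28.463\\
3.15 & 2.846 & 12.036 & 19.323 & 28.508\\
\hline
\end{tabular}
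\end{center}
Up to an error of at most $0.004$, the difference $\lambda_{1,5,h}-\lambda_{3,4,h}$ equals $0.009$ in the first row and $-0.005$ in the second. By Lemma \ref{order}(ii), the crossing occurs for $3.10<h<3.15$. This agrees with the value $3.1317$ computed in \cite{GH1}.

By monotonicity, $\lambda<31.36=5.6^2$, and so $4h/(\jj\sqrt\lambda)>0.92$. Formula \eqref{eps} gives $\varepsilon(0.92)=0.3295\ldots<0.33$. Inequality \eqref{Pl} with $q=5$ now yields
\[
\mu(u)<0.5433\times31.36+24\times0.33<24.96 .\qedhere
\]
\end{proof}

\subsection{The eigenvalue $\lambda_{32,h}$.}

\begin{prop}\label{32}
If $\lambda=\lambda_{3,5,h}=\lambda_{0,6,h}$, then every associated eigenfunction has at most $31$ nodal domains.
\end{prop}

\begin{proof}
We have the following values.
\begin{center}
\begin{tabular}{|c|cccc|}
\hline
$h$ & $\kappa_0^2$ & $\kappa_3^2$ & $\kappa_5^2$ & $\kappa_6^2$\\
\hline
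2.7 & 0.662 & 11.731 & 28.090 & 39.178\\
2.8 & 0.671 & 11.802 & 28.185 & 39.281\\
\hline
\end{tabular}
\end{center}
Up to an error of at most $0.004$, the difference $\lambda_{0,6,h}-\lambda_{3,5,h}$ equals $0.019$ in the first row and $-0.035$ in the second. So the crossing occurs for $2.7<h<2.8$.

Hence $\lambda<40$ and $4h/(\jj\sqrt\lambda)>0.71$. We have $\varepsilon(0.71)=0.3619\ldots<0.362$. Inequality \eqref{Pl} with $q=6$ yields
\[
\mu(u)<0.5433\times40+28\times0.362<31.87 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}.}

The eigenvalues named in the theorem are Courant-sharp by Subsection \ref{ssLow}.

Conversely, let $\lambda_{k,h}$ be Courant-sharp. If it is not a crossing value, Proposition \ref{single} shows that either $k\in\{1,2,4\}$, or $k=9$ and $h<h_9^*$. If it is a crossing value, then $k\le45$ by Proposition \ref{45}, so it is one of the three values in Corollary \ref{list}. Propositions \ref{25} and \ref{32} exclude the second and the third. The first one corresponds to $k=9$ and $h=h_9^*$. \qed

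\appendix

\section{The first Neumann and Dirichlet values.}\label{app}

We list the pairs with $N_{p,q}\le49$. A pair accounts for two eigenvalues if $p<q$, and for one if $p=q$. The column $n$ is one more than the number of eigenvalues accounted for by the preceding pairs. The stars mark the three transpositions in the column $D_{p,q}$.

\begin{center}
\begin{tabular}[t]{|cccc|}
\hline
$(p,q)$ & $N_{p,q}$ & $D_{p,q}$ & $n$\\
\hline
$(0,0)$ & 0 & 2 & 1\\
$(0,1)$ & 1 & 5 & 2\\
$(1,1)$ & 2 & 8 & 4\\
$(0,2)$ & 4 & 10 & 5\\
$(1,2)$ & 5 & 13 & 7\\
$(2,2)$ & 8 & $18^*$ & 9\\
$(0,3)$ & 9 & $17^*$ & 10\\
$(1,3)$ & 10 & 20 & 12\\
$(2,3)$ & 13 & 25 & 14\\
$(0,4)$ & 16 & 26 & 16\\
$(1,4)$ & 17 & 29 & 18\\
$(3,3)$ & 18 & 32 & 20\\
$(2,4)$ & 20 & 34 & 21\\
\hline
\end{tabular}
\qquad
\begin{tabular}[t]{|cccc|}
\hline
$(p,q)$ & $N_{p,q}$ & $D_{p,q}$ & $n$\\
\hline
$(0,5)$ & 25 & 37 & 23\\
$(3,4)$ & 25 & $41^*$ & 25\\
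$(1,5)$ & 26 & $40^*$ & 27\\
$(2,5)$ & 29 & 45 & 29\\
$(4,4)$ & 32 & 50 & 31\\
$(3,5)$ & 34 & $52^*$ & 32\\
$(0,6)$ & 36 & $50^*$ & 34\\
$(1,6)$ & 37 & 53 & 36\\
$(2,6)$ & 40 & 58 & 38\\
$(4,5)$ & 41 & 61 & 40\\
$(3,6)$ & 45 & 65 & 42\\
$(0,7)$ & 49 & 65 & 44\\
\hline
\end{tabular}
\end{center}

\end{document}
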